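\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,tikz,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\designext}{\textsc{RNA Design Extension}\xspace}
\newcommand{\bA}{\mathtt{A}}
\newcommand{\bC}{\mathtt{C}}
\newcommand{\bG}{\mathtt{G}}
\newcommand{\bU}{\mathtt{U}}
\newcommand{\up}{\alpha}
\newcommand{\dn}{\bar\alpha}

\title{A Short Proof that Designing RNA Secondary Structures is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the Watson-Crick model, an RNA sequence is a \emph{design} for a pseudoknot-free secondary structure if this structure is its only folding with the largest number of base pairs.
Bonnet, Rz\k{a}\.zewski, and Sikora proved that deciding whether a structure has a design is NP-complete when some bases of the sequence are prescribed.
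Their reduction has several layers of gadgets, and its analysis depends on a theorem about the design of saturated structures.

We give a short and self-contained proof of their result.
A variable is encoded by one unpaired base, and a clause by three unpaired bases under three base pairs.
Correctness follows from one explicit refolding and one count.
As the reduction leaves exactly one base free per variable, it also shows that the known $2^s$ algorithm for $s$ free bases is essentially optimal under the Strong Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

An RNA molecule is a strand of bases $\bA,\bC,\bG,\bU$ that bends back and binds to itself.
The set of base pairs formed in this way is its \emph{secondary structure}, on which much of its function depends.
In the Watson-Crick model the allowed pairs are $\bA$--$\bU$ and $\bC$--$\bG$, and the more pairs a structure has, the more stable it is.
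We only consider structures without pseudoknots, that is, without crossing pairs.

\paragraph*{RNA folding.}
A most stable structure of a given sequence can be computed in cubic time by the dynamic programming of Nussinov and Jacobson~\cite{NJ80}.
A counting variant of their algorithm also tells whether this structure is unique.

\paragraph*{RNA design.}
The inverse problem, \textsc{RNA Design}, goes back to Hofacker et al.~\cite{Hofacker94}: given a structure, find a sequence for which it is the unique most stable one.
Condon~\cite{Condon03} asked for its complexity.
Hale\v{s} et al.~\cite{Hales17} solved it for saturated structures (those with no unpaired base), and gave a sufficient condition for designability in terms of \emph{levels} in a tree.
Building on this condition, Boury et al.~\cite{BBP24} obtained a linear-time algorithm for structures whose helices all have at least three pairs; see~\cite{Jog26} for a recent extension.

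In practice some bases are often fixed in advance, which gives the problem \designext.
Bonnet, Rz\k{a}\.zewski, and Sikora~\cite{BRS20} proved that it is NP-complete, and theirs is the only proof we are aware of.
They start from \textsc{E3-Sat} with $n$ variables, each occurring at most four times, and build a structure of length $\Theta(n^6)$.
Each variable and each literal is a block of $n^2$ unpaired bases.
The variable and clause gadgets are interleaved and hung on a binary tree of pairs, and clause gadgets carry extra arches that compensate for one another.
The analysis uses the result of Hale\v{s} et al.\ on saturated structures, several cases of an imbalance argument, and an exchange argument with error terms.

\medskip
In this paper we prove the same theorem with none of these layers.
The instance is given by two displayed formulas, and its analysis uses no outside result.

\paragraph*{Ideas of the reduction.}
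Three ideas are taken from~\cite{BRS20}.
A truth value is a choice between $\bC$ and $\bG$ at an unpaired position.
The literals of a clause lie under an arch of $\bC$--$\bG$ pairs, which has to be broken before they can be paired.
Long runs of $\bA$ and $\bU$ forbid unwanted pairs, since such pairs would enclose too large an imbalance.
We measure this imbalance by a \emph{height}, in the spirit of the levels of~\cite{Hales17}.
In effect, heights provide one copy of $\{\bC,\bG\}$ for every integer, much as the words $a^ica^{-i}$ generate a free group of infinite rank inside the free group on $a,c$.

The simplification has two sources.
First, we put all variables and clauses along a single stem, which we picture as a rising staircase.
A clause gadget walks down the stairs, meets its variables in reverse order, and walks back up.
It is thus a mirror image of a piece of the staircase, and can fold onto it wherever the gadget is placed.
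This removes the tree, the interleaving, and the compensating arches.
Second, a tie is enough to rule out a design.
So a literal can be a single base, and the arch can have exactly three pairs.
Every clause then accounts for at most three $\bC$--$\bG$ pairs in any competitive structure, and it suffices to look at the case of equality.

\paragraph*{Robustness of the reduction.}
The problem and the model are exactly those of~\cite{BRS20}: four bases, a fixed energy function, and no pseudoknots.
Our instances have length $O((n+m)^3)$ for $n$ variables and $m$ clauses, with no restriction on the number of occurrences.
Like the original proof, ours needs prescribed bases, and does not settle the complexity of \textsc{RNA Design}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:hardness} contains the whole proof of NP-completeness.
Section~\ref{sec:algo} draws two further consequences from the reduction.

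\section{Preliminaries}\label{sec:prelim}

We write $w[p]$ for the $p$-th letter of a word $w$, and $u^r$ for the concatenation of $r$ copies of a word~$u$.

\paragraph*{Sequences and extensions.}
A \emph{sequence} is a word on the \emph{bases} $\bA,\bC,\bG,\bU$.
The bases $\bA$ and $\bU$ are \emph{complementary}, and so are $\bC$ and $\bG$.
A \emph{partial sequence} may also contain the symbol $?$, and its \emph{extensions} are obtained by replacing each $?$ with a base.

\paragraph*{Secondary structures.}
A \emph{structure} of length $N$ is a set of \emph{pairs} $(p,q)$ with $1\leqslant p<q\leqslant N$, no two of which share an index or \emph{cross} (as $(p,q)$ and $(p',q')$ do when $p<p'<q<q'$).
An index that lies in no pair is a \emph{dot}.
Equivalently, a structure is a well-parenthesized word with dots inserted.
A pair $(p,q)$ \emph{encloses} the indices strictly between $p$ and $q$; these can only be paired with one another.

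\paragraph*{Designs.}
A structure is \emph{compatible} with a sequence of the same length if each of its pairs joins complementary bases.
A sequence is a \emph{design} for $S$ if $S$ is compatible with it and has more pairs than every other compatible structure.
Given a structure $S$ and a partial sequence $w$ of the same length, \designext asks whether some extension of $w$ is a design for $S$.

\begin{example}
Let $S$ be \texttt{(.)} and let $w=\bA?\bU$.
The extensions $\mathtt{ACU}$ and $\mathtt{AGU}$ are designs for $S$.
The extensions $\mathtt{AAU}$ and $\mathtt{AUU}$ are not, because of the structures \texttt{.()} and \texttt{().} respectively.
\end{example}

\paragraph*{Mirror words.}
In a \emph{mirror word}, the first base is complementary to the last, the second to the second last, and so on.
To \emph{nest} such a word is to form all these pairs.
If $X$ and $Y$ are complementary bases, nesting is the only way to pair all the letters of $X^rY^r$ with one another.
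Indeed, every pair joins the two halves, so of any two pairs one must enclose the other.

\section{Hardness of \designext}\label{sec:hardness}

We start with the imbalance observation of~\cite{BRS20}, and include its proof.

\begin{lemma}\label{lem:imbalance}
Let $T$ be a structure compatible with a sequence.
If the numbers of $\bA$'s and of $\bU$'s enclosed by some pair of $T$ differ by $r$, then $T$ has at least $r$ dots.
\end{lemma}
\begin{proof}
The enclosed bases can only be paired with one another, and each pair uses as many $\bA$'s as $\bU$'s. \qed
\end{proof}

\begin{theorem}[Bonnet, Rz\k{a}\.zewski, and Sikora]\label{thm:main}
\designext is NP-complete.
\end{theorem}

\begin{proof}
For membership in NP, guess an extension $w'$, of length $N$.
Let $P_{p,q}$ be the sum of $z^{|T|}$ over all structures $T$ compatible with $w'[p]\cdots w'[q]$.
Then $P_{p,p-1}=1$ and, according to the partner of $p$,
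\[
P_{p,q}=P_{p+1,q}+z\sum_k P_{p+1,k-1}\,P_{k+1,q},
\]
where $k$ ranges over the indices $p<k\leqslant q$ with $w'[k]$ complementary to $w'[p]$.
All coefficients are at most $3^N$, so $P_{1,N}$ is computed in polynomial time.
The sequence $w'$ is a design for $S$ if and only if $S$ is compatible with $w'$ and the leading term of $P_{1,N}$ is $1\cdot z^{|S|}$.

For hardness, we reduce from \textsc{3-Sat} with three distinct variables in every clause, which is NP-complete~\cite{GJ79}.
Let the variables be $x_1,\dots,x_n$ and the clauses $K_1,\dots,K_m$.
Put
\[
d:=n+3m,\qquad \up:=\bA^{d+1},\qquad \dn:=\bU^{d+1}.
\]
We build a partial sequence $w$ and a structure $S$ with exactly $d$ dots; see Figure~\ref{fig:stairs}.

\paragraph*{Variable gadget.}
The variable $x_i$ is encoded by the word $\up\,?$, whose last letter is the \emph{variable dot} of $x_i$.
An assignment is encoded by writing $\bC$ there if $x_i$ is true, and $\bG$ if it is false.

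\paragraph*{Clause gadget.}
Let $K_j$ be on the variables $x_a,x_b,x_c$ with $a<b<c$, and let $h:=n+j$.
For $i\in\{a,b,c\}$, let $\lambda_i$ be $\bC$ if $x_i$ occurs positively in $K_j$, and $\bG$ otherwise.
Thus \emph{a literal is false exactly when its $\lambda_i$ is complementary to the base on the variable dot of $x_i$}.
The gadget of $K_j$ is
\begin{equation}\label{eq:clause}
W_j:=\mathtt{CCC}\;\;\dn^{h-c}\,\lambda_c\;\dn^{c-b}\,\lambda_b\;\dn^{b-a}\,\lambda_a\;\up^{h-a}\;\;\mathtt{GGG}.
\end{equation}
We call $\lambda_a,\lambda_b,\lambda_c$ its \emph{literal dots}, and its first three and last three letters its \emph{lock}.

\paragraph*{Overall construction.}
The partial sequence is
\begin{equation}\label{eq:all}
w:=(\up\,?)^n\;\;\up W_1\;\up W_2\,\cdots\,\up W_m\;\;\dn^{n+m}.
\end{equation}
The dots of $S$ are the $n$ variable dots and the $3m$ literal dots.
Once they are deleted, each $W_j$ reads $\mathtt{CCC}\,\dn^{h-a}\up^{h-a}\,\mathtt{GGG}$, and the letters outside the clause gadgets read $\up^{n+m}\dn^{n+m}$.
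The structure $S$ nests each of these $m+1$ mirror words.
So $S$ pairs every $\bA$ and every $\bU$ of $w$, and has exactly $3m$ pairs of type $\bC$--$\bG$.
The instance has length $O((n+m)^3)$ and is built in polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.38cm,y=0.5cm,font=\scriptsize]
\draw[->] (-1,0) -- (-1,6.7) node[above] {height};
\foreach \i in {1,...,6} \node[left] at (-1,\i) {$\i$};
\draw[thick] (0,0) -- (5,5) -- (6,5) -- (10,1) -- (14,5) -- (15,5) -- (16,6)
  -- (17,6) -- (22,1) -- (27,6) -- (28,6) -- (34,0);
\draw[dashed] (6,5) -- (14,5);
\draw[dashed] (17,6) -- (27,6);
\draw[red,thick,dotted] (1,1) -- (10,1) (2,2) -- (9,2) (3,3) -- (8,3);
\foreach \i in {1,...,4} {\fill (\i,\i) circle (2pt); \node[above left] at (\i,\i) {$?$};}
\foreach \px/\py/\lab in {8/3/C,9/2/G,10/1/C,19/4/G,20/3/C,22/1/G}
  {\fill (\px,\py) circle (2pt); \node[below left] at (\px,\py) {\texttt{\lab}};}
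\node[above] at (5.5,5) {\texttt{CCC}};
\node[above] at (14.2,5) {\texttt{GGG}};
\node[above] at (16.5,6) {\texttt{CCC}};
\node[above] at (27.5,6) {\texttt{GGG}};
\node at (10,4) {$W_1$};
\node at (22,4.7) {$W_2$};
\end{tikzpicture}
\caption{The word $w$ for $(x_1\vee\neg x_2\vee x_3)\wedge(\neg x_1\vee x_3\vee\neg x_4)$.
A step up is a copy of $\up$ and a step down is a copy of $\dn$.
Each dashed line stands for the three pairs of a lock in $S$.
If the first clause is false, the three dotted pairs can replace those of its lock.}
\label{fig:stairs}
\end{figure}

\begin{lemma}\label{lem:var}
An extension of $w$ that is a design for $S$ has $\bC$ or $\bG$ on every variable dot.
\end{lemma}
\begin{proof}
A variable dot $p$ is preceded by an $\bA$, which $S$ pairs with a $\bU$ at some index $q>p$.
If $p$ receives $\bA$, replace the pair $(p-1,q)$ by $(p,q)$.
If $p$ receives $\bU$, replace it by $(p-1,p)$.
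Either way we get another compatible structure with as many pairs as $S$. \qed
\end{proof}

It remains to show that the extension $w'$ encoding an assignment is a design for $S$ if and only if the assignment satisfies the formula.

\paragraph*{A falsifying assignment does not give a design.}
Suppose that $K_j$ is false, and let $v_i$ be the base on the variable dot of $x_i$.
With the notation of~\eqref{eq:clause}, $v_i$ is complementary to $\lambda_i$ for each $i\in\{a,b,c\}$.
Keep the pairs of $S$ inside the other clause gadgets.
Now delete from $w'$ these gadgets, the lock of $W_j$, and all variable dots except those of $x_a,x_b,x_c$.
What is left is
\[
\up^{a}\;
\underbrace{v_a\,\up^{b-a}\,v_b\,\up^{c-b}\,v_c\,\up^{h-c}\;\;
\dn^{h-c}\,\lambda_c\,\dn^{c-b}\,\lambda_b\,\dn^{b-a}\,\lambda_a}_{\text{a mirror word}}
\;\up^{n+m-a}\;\dn^{n+m}.
\]
Nest the braced word, and nest the letters around it, which read $\up^{n+m}\dn^{n+m}$.
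No crossing arises, so this defines a structure compatible with $w'$.
It still pairs every $\bA$ and every $\bU$, and it trades the three pairs of the lock for three pairs $v_i$--$\lambda_i$.
It therefore differs from $S$ and has as many pairs, so $w'$ is not a design.

\paragraph*{A satisfying assignment gives a design.}
Suppose that every clause is true.
Let $S'$ be a structure compatible with $w'$ with at least as many pairs as $S$, hence with at most $d$ dots.
We show that $S'=S$.

The \emph{height} of a letter $\bC$ or $\bG$ of $w'$ is the number of blocks $\up$ to its left minus the number of blocks $\dn$ to its left.
By~\eqref{eq:clause} and~\eqref{eq:all}, the variable dot and the literal dots of $x_i$ have height $i$, and the six letters of the lock of $W_j$ have height $n+j$.
A pair joining two different heights would enclose an imbalance of at least $d+1$, which Lemma~\ref{lem:imbalance} excludes.
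Hence, in $S'$:
\begin{enumerate}
\item[(a)] a letter of a lock can only be paired within that lock;
\item[(b)] a literal dot can only be paired with a variable dot or literal dot of the same variable, and so only outside its own gadget;
\item[(c)] no two variable dots are paired together.
\end{enumerate}

Charge each $\bC$--$\bG$ pair of $S'$ to the clause gadget containing its right end.
There is such a gadget by (c), as the variable dots come first in $w'$.
\emph{A gadget is charged at most three times.}
Indeed, if some letter of its lock is paired, then by (a) this pair encloses the three literal dots, which are unpaired by (b), and only the three $\bG$'s of the lock can be charged.
Otherwise only the three literal dots can be charged.

On the other hand, $S$ pairs every $\bA$ and every $\bU$, so $S'$ needs at least $3m$ pairs of type $\bC$--$\bG$ to match it.
Thus every gadget is charged exactly three times, and $S'$ also pairs every $\bA$ and every $\bU$.
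In particular, each gadget is either \emph{closed} (its lock is fully paired and its literal dots are unpaired) or \emph{open} (its three literal dots are paired to the left).

Suppose that some gadget is open, and take the leftmost one.
The literal dots of the earlier gadgets are unpaired, so by (b) its three literal dots are paired with their variable dots.
Then its three literals are false, a contradiction.

So all gadgets are closed.
The letters of each lock are paired with one another, and so are the $\bA$'s and $\bU$'s that this lock encloses, and so are the $\bA$'s and $\bU$'s outside all gadgets.
Each of these groups reads $X^rY^r$ for complementary bases $X,Y$, and must be nested.
These are exactly the pairs of $S$, so $S'=S$. \qed
\end{proof}

\section{Algorithmic consequences}\label{sec:algo}

Bonnet et al.~\cite{BRS20} also solve \designext in time $2^s\cdot N^{O(1)}$, where $N$ is the length of the instance and $s$ is the number of symbols $?$.
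The Strong Exponential Time Hypothesis (SETH)~\cite{IP01} asserts that for every $\varepsilon>0$ there is a $k$ such that \textsc{$k$-Sat} on $n$ variables cannot be solved in time $O((2-\varepsilon)^n)$.

\begin{corollary}
Under SETH, \designext cannot be solved in time $(2-\varepsilon)^s\cdot N^{O(1)}$ for any $\varepsilon>0$.
Moreover, counting the extensions that are designs is \#P-complete.
\end{corollary}
\begin{proof}
The reduction applies to any CNF formula; we may assume that its clauses are nonempty and repeat no variable.
If $K_j$ is on the variables $x_{i_1},\dots,x_{i_k}$ with $i_1<\dots<i_k$, take $h=n+j$ and
\[
W_j:=\bC^k\;\dn^{h-i_k}\lambda_{i_k}\;\dn^{i_k-i_{k-1}}\lambda_{i_{k-1}}\cdots\,\dn^{i_2-i_1}\lambda_{i_1}\;\up^{h-i_1}\;\bG^k .
\]
The proof of Theorem~\ref{thm:main} is unchanged, with ``three'' read as the size of the clause at hand and $3m$ as the total number of literals.
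It gives an instance of polynomial length with $s=n$, whose design extensions are in bijection with the satisfying assignments.
The first claim follows, as a $k$-CNF formula has $O(n^k)$ distinct clauses.
The second follows since designs are recognized in polynomial time and counting the satisfying assignments of a CNF formula is \#P-complete~\cite{Valiant79}. \qed
\end{proof}

\end{document}
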